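\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{An Elementary Evaluation of Some Positive $\mu$-Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hubbard and Washington determined the invariants of certain non-cyclotomic $\mathbb Z_p$-extensions by trapping $\mu$ between two bounds. We give short proofs of both bounds, and of the resulting class number formula, without genus theory and without the structure theorem for $\Lambda$-modules.
\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $p$ and a $\mathbb Z_p$-extension $K_0\subset K_1\subset\cdots\subset K_\infty$ of a number field $K_0$, and write $e_n$ for the $p$-adic valuation of the class number of $K_n$. The Iwasawa invariants are the integers for which
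$$
e_n=\mu p^n+\lambda n+\nu
$$
when $n$ is large. Iwasawa \cite{Iw} obtained $\mu>0$ by composing an anticyclotomic tower with an extension of degree $p$ in which several inert primes, say $s$ of them, ramify. The main result of Hubbard and Washington \cite{HW} on these towers consists of the bounds
\begin{equation}\label{main}
s-1\ \le\ \mu\ \le\ \frac{e_n-e_0}{p^n-1}\qquad (n\ge 1),
\end{equation}
the second assuming total ramification above $p$, and the exact evaluation of $\mu,\lambda,\nu$ when the bounds meet \cite[Theorem 2, Proposition 12, Section 9]{HW}. We reprove this, for every $p$, in Theorem \ref{lower}, Theorem \ref{upper} and Corollary \ref{exact}.

The lower bound is usually deduced from Chevalley's ambiguous class number formula, as in \cite{HW}, or from genus theory, as in \cite{HM}. Here it comes from one determinant on one lattice, and not even Dirichlet's unit theorem is needed. The upper bound is obtained in \cite{HW} by passing to an elementary $\Lambda$-module and accounting for the finite kernel and cokernel. Here we remove quotients $\mathbb F_p[[T]]$ from the Iwasawa module one at a time. Each removal uses up $p^n-1$ of the difference $e_n-e_0$, and the number of removals is $\mu$.

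A second determinant gives the parity theorem for $\lambda$ in \cite{HW}. In the last section we recover the evaluations of \cite[Section 9]{HW} and determine $\lambda$ in three examples that were left open there.

\section{Preliminaries}

We keep the setting and notation of \cite{HW}.
\begin{itemize}
\item $k_0$ is an imaginary quadratic field in which $p$ does not split, and $k_\infty=\bigcup k_n$ is its anticyclotomic $\mathbb Z_p$-extension. Thus complex conjugation $\sigma$ acts on $\Gal(k_\infty/k_0)$ by inversion.
\item $K_0\not\subset k_\infty$ is cyclic of degree $p$ over $k_0$ and Galois over $\mathbb Q$, and $K_n=K_0k_n$.
\item $s$ counts the rational primes $q\ne p$ that are inert in $k_0$ and ramified in $K_0/k_0$.
\item $A_n$ is the $p$-part of the class group of $K_n$, and $X=\varprojlim A_n$.
\item $\gamma$ is a topological generator of $\Gal(K_\infty/K_0)$, and $\Lambda=\mathbb Z_p[[T]]$ acts on $X$ through $1+T=\gamma$.
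\item $\Phi(x)=1+x+\cdots+x^{p-1}$ and $\nu_n=((1+T)^{p^n}-1)/T$, so that
$$
\nu_0=1,\qquad \nu_{n+1}=\Phi(\gamma^{p^n})\,\nu_n,\qquad \nu_n\equiv T^{p^n-1}\pmod p.
$$
\end{itemize}

We quote two textbook facts about arbitrary $\mathbb Z_p$-extensions. The first is that they are unramified outside $p$ \cite[Proposition 13.2]{W}. The second, which is also the starting point for the upper bound in \cite{HW}, is \cite[Lemmas 13.15 and 13.17]{W}: if every prime that ramifies in $K_\infty/K_0$ is totally ramified, then $X$ is finitely generated over $\Lambda$ and has a submodule $Y_0$ with
\begin{equation}\label{descent}
A_n\simeq X/\nu_nY_0\qquad\text{for all } n\ge 0.
\end{equation}

The next lemma and its proof are standard (cf.\ \cite{Iw}, \cite[Lemma 1]{HW}).

\begin{lemma}\label{split}
If $q\neq p$ is inert in $k_0$, then $k_n$ has $p^n$ primes above $q$.
\end{lemma}
\begin{proof}
The prime $q$ is unramified in $k_n/\mathbb Q$. A Frobenius element at $q$ is nontrivial on $k_0$, so it is a reflection in the dihedral group $\Gal(k_n/\mathbb Q)$. Its square, which is the Frobenius element for $k_n/k_0$, is therefore trivial.
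\end{proof}

\section{The Lower Bound}

\begin{theorem}\label{lower}
For every $n\ge0$, the $p$-rank of $A_n$ is at least $(s-1)p^n-1$. In particular, $\mu\ge s-1$.
\end{theorem}

By Lemma \ref{split}, there are $sp^n$ primes of $k_n$ above the $s$ primes $q$. They ramify in $K_n/k_n$, because each $q$ ramifies in $K_0/k_0$ but not in $k_n/k_0$. So the theorem follows from the next proposition, with $L/F=K_n/k_n$, $r=p^n$ and $t=sp^n$.

\begin{proposition}\label{rank}
Let $F$ be a totally complex field of degree $2r$, and let $L/F$ be cyclic of degree $p$ with at least $t$ ramified primes. Then the class group of $L$ has $p$-rank at least $t-r-1$.
\end{proposition}

\begin{proof}
Let $\tau$ generate $\Gal(L/F)$. Let $D$ be the group of fractional ideals of $L$ fixed by $\tau$, and let $B=\{\alpha\in L^\times : (\alpha)\in D\}$. Taking valuations mod $p$ at $t$ ramified primes of $L$ gives a homomorphism
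$$
v: D\to\mathbb F_p^{\,t},
$$
which is onto because these primes lie in $D$. For $\alpha\in B$ write $v(\alpha)$ for $v((\alpha))$. Then $v(\tau\alpha)=v(\alpha)$ and $v(F^\times)=0$. The image of $D$ in the class group maps onto $\mathbb F_p^{\,t}/v(B)$, so it suffices to show that $\dim v(B)\le r+1$.

If $\alpha\in B$, then $\alpha/\tau\alpha$ is a unit. Define a $\tau$-equivariant homomorphism
$$
\ell:B\to\mathbb R^{pr},\qquad \ell(\alpha)=\big(\log|\alpha/\tau\alpha|_w\big)_w,
$$
where $w$ runs over the infinite places of $L$. Its image $M$ is discrete, since only finitely many integers of $L$ have all their conjugates below a given bound. The places $w$ form $r$ orbits of length $p$ under $\tau$, and the coordinates of $\ell(\alpha)$ add up to $0$ on each orbit. Hence $M$ is free abelian of rank at most $(p-1)r$, and $\Phi(\tau)M=0$. As $\Phi$ is irreducible over $\mathbb Q$, the characteristic polynomial of $\tau$ on $M$ is $\Phi^j$ with $j\le r$. Therefore
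$$
\#\big(M/(1-\tau)M\big)=|\det(1-\tau)|=\Phi(1)^j\le p^r.
$$

Let $B_0=\ker\ell$. Since $v(\tau\alpha)=v(\alpha)$, the group $v(B)/v(B_0)$ is a quotient of $M/(1-\tau)M$, so its dimension is at most $r$. Finally, $\alpha\mapsto\alpha/\tau\alpha$ embeds $B_0/F^\times$ in the cyclic group of roots of unity of $L$, so $\dim v(B_0)\le1$.
\end{proof}

{\bf Remark.} The statement of Proposition \ref{rank} is a classical consequence of genus theory, and the ingredients of the proof are also old. Using units to limit the principal products of ramified primes is the method of Brumer and Rosen \cite{BR}, Brumer \cite{Br}, and Roquette and Zassenhaus \cite{RZ}. The map $\alpha\mapsto\alpha/\tau\alpha$ and the action of $\mathbb Z[x]/(\Phi)$ on relative units go back to Hilbert's \emph{Zahlbericht}. That map is also one step in Lemmermeyer's short proof \cite{Lem} of Chevalley's formula, which goes on to use Hilbert's Theorem 90 and the Herbrand quotient of the unit group. We can omit both because we only need $M$ to be small, and so never have to show that any unit exists.

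\section{The Upper Bound}

Throughout this section, every prime that ramifies in $K_\infty/K_0$ is assumed to be totally ramified. Theorem \ref{upper} and Corollary \ref{step} hold for any $\mathbb Z_p$-extension with this property.

\begin{theorem}\label{upper}
There is a $\Lambda$-submodule $Z\subseteq X$, finitely generated of rank $\lambda$ over $\mathbb Z_p$, such that $X/Z$ is killed by a power of $p$ and
\begin{equation}\label{formula}
p^{\,e_n-e_0-\mu(p^n-1)}=\#(Z/\nu_nZ)\qquad\text{for all } n\ge0.
\end{equation}
In particular, $\mu(p^n-1)\le e_n-e_0$.
\end{theorem}

\begin{proof}
Suppose that $Y'\subseteq Y$ are $\Lambda$-modules and that $\nu_n$ is injective on $Q=Y/Y'$. Then $Y'\cap\nu_nY=\nu_nY'$, so
\begin{equation}\label{mult}
\#(Y/\nu_nY)=\#(Y'/\nu_nY')\,\#(Q/\nu_nQ).
\end{equation}
This applies to $Q=\mathbb F_p[[T]]$, on which $\nu_n$ acts as $T^{p^n-1}$. The last factor is then $p^{p^n-1}$.

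Start with the module $Y_0$ of \eqref{descent}, for which $\#(Y_0/\nu_nY_0)=p^{e_n-e_0}$. Given a submodule $Y_j$ of $Y_0$, the quotient $Y_j/pY_j$ is finitely generated over the discrete valuation ring $\mathbb F_p[[T]]$. If it is infinite, it has a free summand, and we let $Y_{j+1}$ be the kernel of a surjection $Y_j\to\mathbb F_p[[T]]$. By \eqref{mult},
\begin{equation}\label{peel}
\#(Y_j/\nu_nY_j)=p^{\,e_n-e_0-j(p^n-1)}\qquad\text{for all } n\ge 0.
\end{equation}
The exponent cannot be negative, so the process stops at some $Z=Y_b$ with $Z/pZ$ finite. By Nakayama's Lemma for compact modules, $Z$ is finitely generated over $\mathbb Z_p$, say of rank $\rho$. Also $p^{e_0+b}X\subseteq Z$.

It remains to identify $b$ and $\rho$. For large $n$, the element $\gamma^{p^n}$ acts trivially on the finite module $Z/p^2Z$, so $\Phi(\gamma^{p^n})$ acts there as $p$. Hence $\Phi(\gamma^{p^n})Z+p^2Z=pZ$, and Nakayama's Lemma gives $\Phi(\gamma^{p^n})Z=pZ$. Thus $\nu_{n+1}Z=p\,\nu_nZ$ for large $n$. It follows that $\nu_nZ$, which has finite index in $Z$, is eventually free of rank $\rho$, and from then on $[\nu_nZ:\nu_{n+1}Z]=p^\rho$. By \eqref{peel}, $e_n-bp^n-\rho n$ is eventually constant. This says that $b=\mu$ and $\rho=\lambda$.
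\end{proof}

\begin{corollary}\label{exact}
If the two bounds in \eqref{main} agree for one $n\ge1$, then
$$
e_m=e_0+(s-1)(p^m-1)\qquad\text{for all } m\ge0.
$$
That is, $\mu=s-1$, $\lambda=0$ and $\nu=e_0-s+1$.
\end{corollary}
\begin{proof}
Theorems \ref{lower} and \ref{upper} give $\mu=s-1$ and $Z=\nu_nZ$. Since $\nu_n$ lies in the maximal ideal of $\Lambda$, we get $Z=0$. Now use \eqref{formula}.
\end{proof}

This completes the proof of the main result. When the bounds do not quite meet, the following refinement is useful.

\begin{corollary}\label{step}
Let $n\ge0$ and $\varphi=p^{n+1}-p^n$. Then
$$
e_{n+1}-e_n\ \ge\ \mu\varphi+\min(\lambda,\varphi).
$$
\end{corollary}
\begin{proof}
By \eqref{formula}, the group $\nu_nZ/\nu_{n+1}Z$ has order $p^{e_{n+1}-e_n-\mu\varphi}$. It maps onto $U/T^\varphi U$, where $U=\nu_nZ/p\nu_nZ$ has dimension at least $\lambda$ over $\mathbb F_p$. The chain $U\supseteq TU\supseteq T^2U\supseteq\cdots$ decreases strictly until it reaches $0$, so $\dim U/T^\varphi U\ge\min(\lambda,\varphi)$.
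\end{proof}

{\bf Remarks.}
\begin{enumerate}
\item The proof of Theorem \ref{upper} establishes Iwasawa's formula along the way, so the structure theorem is not hidden in the definition of $\mu$. Its last paragraph is the usual argument for the $\lambda$-part \cite[\S13.3]{W}. Souza \cite{So} has a different proof of the asymptotic formula that avoids the structure theorem, by means of Sylvester rank functions. Kataoka \cite{Ka} treats the corresponding algebra by a filtration with quotients $\Lambda/\mathfrak p$.
\item Estimates like Corollary \ref{step} go back to Gold \cite{Gold} and Sands \cite{Sa}. Nakayama's Lemma is used in Corollary \ref{exact} as it is by Fukuda \cite{Fu} and in \cite{HW}.
\item The auxiliary results on elementary modules, \cite[Theorems 9 and 11]{HW}, are bypassed rather than reproved. Corollary \ref{step} and formula \eqref{formula} take their places.
\end{enumerate}

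\section{The Parity of $\lambda$}

The following is \cite[Theorem 7]{HW}, with the hypothesis made precise for $p=2$.

\begin{theorem}\label{even}
Suppose that just one prime of $K_0$ ramifies in $K_\infty$. If $p=2$, suppose also that this prime does not split in $K_1$. Then $\lambda$ is even.
\end{theorem}

\begin{proof}
Let $K'$ be the fixed field of $\gamma^2$, so $K'=K_0$ for odd $p$ and $K'=K_1$ for $p=2$. By class field theory, $X/(\gamma^2-1)X=\Gal(H/K_\infty)$ for a field $H$ that is unramified over $K_\infty$ and abelian over $K'$. Just one prime of $K'$ ramifies in $H$. Its inertia group has finite index in $\Gal(H/K')$ and meets $\Gal(H/K_\infty)$ trivially, so $X/(\gamma^2-1)X$ is finite.

The space $X\otimes_{\mathbb Z_p}\mathbb Q_p$ has dimension $\lambda$, by Theorem \ref{upper} applied over a sufficiently high layer. On this space $\theta=\gamma-\gamma^{-1}$ is surjective, hence invertible. Since $\sigma\theta\sigma^{-1}=-\theta$, we have $\det\theta=(-1)^\lambda\det\theta$, and so $\lambda$ is even.
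\end{proof}

{\bf Remark.} The proof in \cite{HW} moves up to a totally ramified layer and uses that there is still only one ramified prime, so it tacitly assumes that the prime does not split. The example $d=66$ below shows that our condition for $p=2$ cannot be dropped. For other parity results in dihedral towers, see \cite{CK} and \cite{CN}.

\section{Numerical examples}

All class numbers below are taken from \cite[Section 9]{HW}, where they were computed under the Generalized Riemann Hypothesis. Our conclusions in this section depend on those values. To have total ramification, it is enough that the primes above $p$ ramify in $K_1/K_0$.

\subsection{$\mathbf{p=3}$}
Let $k_0=\mathbb Q(\zeta_3)$ and $K_0=k_0(\sqrt[3]{d})$ with $3\nmid d$. It is known that $k_1=k_0(\sqrt[3]{3})$ \cite{KO}. A nontrivial extension $\mathbb Q_3(\zeta_3,\sqrt[3]{a})/\mathbb Q_3(\zeta_3)$ with $a\in\mathbb Q_3$ is non-abelian over $\mathbb Q_3$, and hence ramified. So $\mathbb Q_3(\zeta_3,\sqrt[3]{d},\sqrt[3]{3})/\mathbb Q_3(\zeta_3)$ is totally ramified. Kummer theory gives $\sqrt[3]{3}\notin\mathbb Q_3(\zeta_3,\sqrt[3]{d})$, so the primes above $3$ ramify in $K_1/K_0$. Corollary \ref{exact} now yields the last column of the table.
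$$
\begin{array}{l|c|c|c|l}
d & s & e_0 & e_1 & e_n\\ \hline
22,\ 34,\ 58,\ 68,\ 85,\ 92,\ 164,\ 236 & 2 & 2 & 4 & 3^n+1\\
10,\ 44,\ 46,\ 253 & 2 & 0 & 2 & 3^n-1\\
110,\ 230 & 3 & 4 & 8 & 2\cdot 3^n+2\\
170 & 3 & 2 & 6 & 2\cdot 3^n
\end{array}
$$

\medskip\noindent
$\mathbf{d=1870:}$ Here $s=4$, $e_0=6$ and $e_1=13$. Theorem \ref{lower} and Corollary \ref{step} give $\mu=3$ and $\lambda\le1$. As $d$ is not a cube in $\mathbb Q_3$, there is one prime of $K_0$ above $3$, and Theorem \ref{even} gives $\lambda=0$. The sequence $e_n-3\cdot3^n$ is nondecreasing, so $\nu\ge4$, as found in \cite{HW}.

\subsection{$\mathbf{p=2}$}
Let $k_0=\mathbb Q(i)$ and $K_0=k_0(\sqrt d)$. For odd $d$, the prime above $2$ is unramified in $K_0/k_0$ and ramified in $k_1=\mathbb Q(\zeta_8)$, so the primes above $2$ ramify in $K_1/K_0$. Corollary \ref{exact} applies in the following cases.
$$
\begin{array}{l|c|c|c|l}
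d & s & e_0 & e_1 & e_n\\ \hline
21 & 2 & 1 & 2 & 2^n\\
3\cdot7\cdot11,\ \ 3\cdot19\cdot23 & 3 & 3 & 5 & 2\cdot2^n+1\\
3\cdot11\cdot23 & 3 & 4 & 6 & 2\cdot2^n+2\\
7\cdot11\cdot19 & 3 & 6 & 8 & 2\cdot2^n+4
\end{array}
$$

\medskip\noindent
$\mathbf{d=3\cdot11\cdot19:}$ Here $s=3$, $e_2=17$ and $e_3=26$. Corollary \ref{step} reads $9\ge4\mu+\min(\lambda,4)$, so $\mu=2$ and $\lambda\le1$. Since $d\equiv3\pmod 8$, there is one prime of $K_0$ above $2$, and Theorem \ref{even} gives $\lambda=0$. This rules out the guess $\lambda>0$ mentioned in \cite{HW}.

\medskip\noindent
$\mathbf{d=33,\ 57:}$ Here $s=2$, $e_0=1$ and $e_1=3$. Let $k'_\infty$ be the anticyclotomic $\mathbb Z_2$-extension of $\mathbb Q(\sqrt{-d})$. The $\mathbb Z_2$-extensions $K_\infty$ and $K_0k'_\infty$ of $K_0$ are distinct, because $\Gal(K_0/k_0)$ acts on their groups by $+1$ and $-1$, respectively.

Since $d\equiv1\pmod8$, at each place above $2$ both become $\mathbb Z_2$-extensions of $\mathbb Q_2(i)$ on whose groups $\Gal(\mathbb Q_2(i)/\mathbb Q_2)$ acts by $-1$. By local class field theory there is only one such extension, as $\mathbb Q_2(i)^\times/\mathbb Q_2^\times$ has $\mathbb Z_2$-rank $1$. Hence $K_\infty k'_\infty/K_\infty$ is an unramified $\mathbb Z_2$-extension that is abelian over $K_0$.

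It follows that $X$, and therefore $Z$, has a quotient isomorphic to $\Lambda/(T)$, on which $\nu_n$ acts as $2^n$. Let $Z'\subset Z$ be the kernel. By \eqref{formula} and \eqref{mult},
$$
2^{\,e_n-1-\mu(2^n-1)-n}=\#(Z'/\nu_nZ').
$$
Since $\mu\ge1$, the case $n=1$ forces $\mu=1$ and $Z'=0$. Thus $e_n=2^n+n$ for all $n$, and
$$
\mu=1,\qquad\lambda=1,\qquad\nu=0,
$$
as was expected in \cite{HW}. The values $e_2=6$ and $e_3=11$ computed there provide a check.

\medskip\noindent
$\mathbf{d=66:}$ The field $K_0$ has a single prime above $2$, with completion $\mathbb Q_2(\zeta_8)$. Since $\sqrt2\in k_1$, the layers $K_n$ for $n\ge1$ are the same as for $d=33$. So $\lambda=1$ is odd, although only one prime of $K_0$ ramifies in $K_\infty$.

\end{document}
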